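\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[unicode]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{\bf Example}
\newcommand{\bt}{\boldsymbol t}
\newcommand{\bq}{\boldsymbol q}
\newcommand{\be}{\boldsymbol e}
\newcommand{\bx}{\boldsymbol x}
\newcommand{\mm}{\boldsymbol m}
\newcommand{\bF}{\boldsymbol F}
\newcommand{\bD}{\boldsymbol D}
\newcommand{\bI}{\boldsymbol I}
\newcommand{\N}{\mathbf N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\PA}{\mathcal P^0_{\mathcal A}}
\newcommand{\Pab}{\mathcal P^{\mathrm{ab}}_{\mathcal A}}
\newcommand{\fp}{\mathfrak p}
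\newcommand{\fP}{\mathfrak P}
\newcommand\Gal{\operatorname{Gal}}
\newcommand\Frob{\operatorname{Frob}}
\newcommand\ord{\operatorname{ord}}
\newcommand\lcm{\operatorname{lcm}}
\newcommand\li{\operatorname{li}}
\newcommand\disc{\operatorname{disc}}
\begin{document}

\title[Algebraic independence in the `poor man's ad\`ele ring']{Algebraic independence of $q$-Fibonacci numbers\\in the `poor man's ad\`ele ring'}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Schur's $q$-Fibonacci numbers define an element $\boldsymbol F(q)=(F_p(q)\bmod p)_p$ of the `poor man's ad\`ele ring', known to be transcendental for integers $q>1$. We prove an analogue of the Lindemann--Weierstrass theorem: for rational $q_1,\dots,q_k$ different from $0,\pm1$, the elements $\boldsymbol F(q_1),\dots,\boldsymbol F(q_k)$ are algebraically independent if and only if the $q_i$ are pairwise multiplicatively independent. Moreover, every non-trivial rational linear combination of the $\boldsymbol F(q)$ with $q\in\mathbb Q$, $|q|>1$, is transcendental. Neither proof uses the GRH. We also treat arguments and coefficients that are finite algebraic numbers in the sense of Rosen; here the GRH enters only when $k\ge2$ and the data are non-abelian.
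\end{abstract}

\maketitle

%==================================================

\section{Motivational introduction}
\label{s1}

A sequence $\bt=(t_p)_p$ of residues $t_p\in\Fp$, indexed by the primes and considered up to finitely many terms, is an element of the `poor man's ad\`ele ring'
\[
\cA=\bigg(\prod_p\Fp\bigg)\bigg/\bigg(\bigoplus_p\Fp\bigg).
\]
This $\Q$-algebra appears in the work of Kontsevich \cite{Ko09} and is the home of the finite multiple zeta values of Kaneko and Zagier \cite{KZ}. The role of $\overline\Q$ is played in it by Rosen's subalgebra $\PA$ of \emph{finite algebraic numbers} \cite{Ro20}. These are the elements $(t_p\bmod p)_p$ for which the rational sequence $(t_n)_n$ satisfies a linear recursion with constant rational coefficients. We call an element of $\cA$ \emph{transcendental} if it is not a root of any non-zero polynomial over~$\Q$. This is the `na\"\i ve' transcendence of \cite{LZ25,MS26}, and it is stronger than lying outside~$\PA$.

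More generally, $\bt_1,\dots,\bt_k$ are \emph{algebraically independent} over a subring $\cR\subset\cA$ if no non-zero polynomial with coefficients in $\cR$ vanishes at them. Since $\cA$ has zero divisors, a relation may hold for different reasons at different primes.

\begin{example}
\label{ex:index}
For $q\in\Q^\times$ let $I_p(q)=(p-1)/\ord_p(q)$ be the residual index, and put $\bI(q)=(I_p(q)\bmod p)_p$. The index $I_p(4)$ equals $I_p(2)$ or $2I_p(2)$, according as $\ord_p(2)$ is odd or even. Hence
\[
\big(\bI(4)-\bI(2)\big)\big(\bI(4)-2\bI(2)\big)=0.
\]
Neither factor is zero, because the order is odd for $p\equiv7\bmod8$ and even for $p\equiv3\bmod8$.
\end{example}

Schur's $q$-Fibonacci numbers are given by
\[
F_0(q)=0,\quad F_1(q)=1,\quad F_{n+2}(q)=F_{n+1}(q)+q^nF_n(q).
\]
We write $F_n=F_n(1)$ and $\bF(q)=(F_p(q)\bmod p)_p$. Anzawa and Funakura \cite{AF24} proved that $\bF(q)$ is transcendental for square-free integers $q>1$ under the GRH, by which we always mean the Riemann hypothesis for Dedekind zeta functions. Luca and Zudilin \cite{LZ25} showed without any hypothesis that $\bF(q)\notin\PA$ for all integers $q>1$. Matsusaka and Seki \cite{MS26} refined their argument to obtain the transcendence of $\bF(q)$ for the same~$q$. Their criterion also covers $\bI(q)$ and the element $\bD(q)=(D_{p-1}(q)\bmod p)_p$ formed from Bressoud's polynomials $D_n(q)=\sum_jq^{j^2}\binom nj_q$, for which
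\begin{equation}
\label{eq:Bressoud}
D_{p-1}(q)\equiv2^{I_p(q)}\bmod p
\end{equation}
whenever $q$ is a unit at $p$ (see \cite[Section~3]{MS26}). They point out that the algebraic independence of naturally defined elements of $\cA$ is a difficult problem. We solve it for these three families.

Call elements $q_1,\dots,q_k$ of a commutative ring \emph{separated} if they are units, and so are all
\[
q_i^a-1\quad\text{and}\quad q_i^a-q_j^b,\qquad\text{where}\; i\ne j\;\text{and}\;a,b\in\Z\setminus\{0\}.
\]
For rational numbers this means that they differ from $0,\pm1$ and are \emph{pairwise} multiplicatively independent.

\begin{theorem}
\label{thm:main}
Let $q_1,\dots,q_k\in\Q$. The elements $\bF(q_1),\dots,\bF(q_k)$ are algebraically independent over $\Q$ if and only if $q_1,\dots,q_k$ are separated. In that case all $3k$ elements $\bF(q_i)$, $\bD(q_i)$, $\bI(q_i)$ are algebraically independent over~$\Q$.
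\end{theorem}

Thus $\bF(2),\bF(3),\bF(5),\bF(6),\bF(7),\bF(10),\dots$ are algebraically independent, the argument running over the integers $q>1$ that are not perfect powers. The case $k=1$ gives the transcendence of $\bF(q)$ for all rational $q\ne0,\pm1$, including the negative integers for which it was anticipated in~\cite{LZ25}.

We shall see that $\bF(1/q)=\bF(q)$. Apart from this symmetry, dependent arguments cause no \emph{linear} relations.

\begin{theorem}
\label{thm:linear}
Every non-trivial $\Q$-linear combination of the elements $\bF(q)$, where $q\in\Q$ and $|q|>1$, is transcendental.
\end{theorem}

The classical Lindemann--Weierstrass theorem allows algebraic arguments and algebraic coefficients. To state the counterpart, put $\bF(\bq)=(F_p(q_p))_p$ for $\bq=(q_p)_p\in\cA$, and define $\bD(\bq)$ and $\bI(\bq)$ in the same way when $\bq$ is a unit. Let $\Pab\subset\PA$ be the subalgebra of elements for which the field $L$ in Theorem~\ref{thm:Ro} below can be chosen abelian over~$\Q$.

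\begin{theorem}
\label{thm:algebraic}
Let $\cR$ be $\PA$ or $\Pab$, and let $\bq_1,\dots,\bq_k\in\cR$. If $\cR=\PA$ and $k\ge2$, assume the GRH. Then $\bF(\bq_1),\dots,\bF(\bq_k)$ are algebraically independent over $\cR$ if and only if $\bq_1,\dots,\bq_k$ are separated in~$\cA$. In that case all $3k$ elements $\bF(\bq_i)$, $\bD(\bq_i)$, $\bI(\bq_i)$ are algebraically independent over~$\cR$.
\end{theorem}

The preprint \cite{FB26} reports that the GRH has recently been proved. We have not examined that proof, so we keep the GRH as an explicit assumption in the one case where we use it. Granting it, Theorem~\ref{thm:algebraic} holds without restriction. Everything else in this paper rests on classical results only.

%==================================================

\section{Independence of Schur's $q$-Fibonacci sequences}
\label{s2}

We use Rosen's description of $\PA$ in terms of Frobenius elements.

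\begin{theorem}[{\cite[Theorem 1.1]{Ro20}}]
\label{thm:Ro}
An element $\bt=(t_p)_p\in\cA$ lies in $\PA$ if and only if there are a finite Galois extension $L/\Q$ and a map $\phi\colon\Gal(L/\Q)\to L$ such that $\phi(\sigma\tau\sigma^{-1})=\sigma(\phi(\tau))$ for all $\sigma,\tau$, and
\[
t_p\equiv\phi(\Frob_{\fP})\bmod\fP
\]
for all large $p$ and all primes $\fP$ of $L$ above~$p$.
\end{theorem}

The link between $F_p(q)$ and the residual index is a congruence of Anzawa and Funakura \cite[Theorem~1.1]{AF24}, which is the case $5\nmid n$ of the next statement. We also need the remaining case, and so we include a proof; a similar computation at roots of unity is in \cite{Ci16}.

\begin{prop}
\label{pr:cong}
Let $p>5$, and let $u\in\Fp^\times$ have order $n$ and index $m=(p-1)/n$. Then
\[
F_p(u)=F_{m-1}+cF_m,\quad\text{where}\;
c=\begin{cases}
1&\text{if}\; n\equiv\pm1\bmod5,\\
0&\text{if}\; n\equiv\pm2\bmod5,\\
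1+u^{n/5}+u^{-n/5}&\text{if}\; 5\mid n.
\end{cases}
\]
In the last case $c^2=c+1$ and $F_p(u)=c^m$. In all cases $F_p(1/u)=F_p(u)$.
\end{prop}

\begin{proof}
We use Schur's identity (see \cite{An70})
\begin{equation}
\label{eq:Schur}
F_{N+1}(q)=\sum_{j=0}^Nq^{j^2}\binom{N-j}{j}_q
=\sum_{j\in\Z}(-1)^jq^{j(5j+1)/2}\binom{N}{\lfloor(N-5j)/2\rfloor}_q
\end{equation}
and the $q$-Lucas theorem \cite{De82}, which gives
\[
\binom{an+b}{a'n+b'}_u=\binom a{a'}\binom b{b'}_u\quad\text{for}\;0\le b,b'<n.
\]
In the first sum take $N=mn$ and write $j=an+b$. The terms with $b=0$ contribute $\sum_a\binom{m-a}a=F_{m+1}$. The others contribute
\[
\sum_{a=0}^{m-1}\binom{m-1-a}{a}\sum_{0<b<n}u^{b^2}\binom{n-b}b_u=F_m\cdot\big(F_{n+1}(u)-1\big).
\]
This proves the formula with $c=F_{n+1}(u)$.

To evaluate $c$, take $N=n$ in the second sum of \eqref{eq:Schur}. Only the terms with lower entry $0$ or $n$ survive. There are none if $n\equiv\pm2\bmod5$. If $n\equiv\pm1\bmod5$, there is one, with $|5j+1|=n$, and it equals $(-1)^ju^{\pm jn/2}=1$. If $n=5h$, there are two, namely $t_\pm=(-1)^hu^{h(n\pm1)/2}$. With $\xi=u^h$ we have $t_\pm^2=\xi^{\pm1}$ and $t_\pm^5=-1$, so that $t_\pm=-\xi^{\mp2}$. Therefore $c=-\xi^2-\xi^{-2}=1+\xi+\xi^{-1}$. This number satisfies $c^2=c+1$, whence $c^m=F_{m-1}+cF_m$.
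\end{proof}

Put $\alpha=(1+\sqrt5)/2$ and $\beta=-1/\alpha$, and let $\overline\Z$ be the ring of algebraic integers. For each $p>5$ fix a homomorphism $\overline\Z[1/5]\to\overline{\mathbb F}_p$; the sign $\equiv$ without a modulus will denote equality after this reduction. Consider the finite set of \emph{non-constant} Laurent polynomials
\[
\cF=\bigg\{\frac{(c-\beta)T\pm(c-\alpha)T^{-1}}{\sqrt5}: c\in\{0,1,\alpha,\beta\}\bigg\}.
\]
By Proposition~\ref{pr:cong} and Binet's formula, every $u\in\Fp^\times$ of index $m$ satisfies
\begin{equation}
\label{eq:Laurent}
F_p(u)\equiv f(\alpha^m)\quad\text{for some}\; f\in\cF.
\end{equation}
This already produces relations of the kind seen in Example~\ref{ex:index}.

\begin{lemma}
\label{lem:dep}
For non-zero integers $a,b$ there are non-zero polynomials $P_a$ and $P_{a,b}$ over $\Z$ with the following property. For all $p>5$ and $u,v\in\Fp^\times$, the equality $u^a=1$ implies $P_a(F_p(u))=0$, and the equality $u^a=v^b$ implies $P_{a,b}(F_p(u),F_p(v))=0$.
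\end{lemma}

\begin{proof}
Let $u$ have order $n$ and index $m$. As $\alpha^p\equiv\alpha$ or $\beta$, the reduction of $\alpha^m$ is a root of $(T^n-1)(T^n+\beta^2)$. If $n\mid a$, it is therefore the reduction of one of finitely many algebraic units $\theta$, which depend on $a$ only. Take for $P_a$ a polynomial vanishing at all $f(\theta)$ with $f\in\cF$.

Now let $u^a=v^b$, and let $m'$ be the index of~$v$. The index of $u^a$ is $m\gcd(a,n)$, and similarly for $v^b$. Hence $(m,m')=(b't,a't)$ with positive integers $t$, $a'\mid a$ and $b'\mid b$. For $f,g\in\cF$, the functions $f(T^{b'})$ and $g(T^{a'})$ satisfy a non-trivial relation over $\Z$, since they lie in a field of transcendence degree one. By \eqref{eq:Laurent}, the product of these finitely many relations serves as $P_{a,b}$.
\end{proof}

For the converse we need a non-vanishing theorem. By an \emph{exponential polynomial} we mean a function on $\mathbb R^k$ given by a finite sum
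\begin{equation}
\label{eq:G}
G(\bx)=\sum_jQ_j(\bx)\,\theta_{j1}^{x_1}\dotsb\theta_{jk}^{x_k},
\end{equation}
where the coefficients of the polynomials $Q_j$ are real algebraic integers and the $\theta_{ji}$ are positive algebraic integers. For $\mm\in\Z_{>0}^k$, let $\N G(\mm)\in\Z$ be the norm of $G(\mm)$ from the field generated by all these numbers. Note that $G(\mm)\equiv0$ implies $p\mid\N G(\mm)$.

A \emph{Chebotarev set} consists of the primes whose Frobenius in some finite Galois extension of $\Q$ lies in a given non-empty union of conjugacy classes. If $q_1,\dots,q_k$ lie in a number field $K$ and are units at a prime ideal $\fp$ of prime norm $p$, we write $\mm(\fp)=(m_1,\dots,m_k)$ for the vector of their indices modulo~$\fp$.

\begin{theorem}
\label{thm:index}
Let $q_1,\dots,q_k$ be separated elements of a number field $K$, and let $G$ be an exponential polynomial that is not identically zero. Let $\cC$ be a Chebotarev set, and suppose that for each large $p\in\cC$ a prime ideal $\fp$ of $K$ of norm $p$ has been chosen. Assume one of the following:
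\begin{itemize}
\item[(a)] $k=1$;
\item[(b)] $\cC$ has relative density greater than $1/2$ among the primes of some reduced residue class;
\item[(c)] the GRH holds.
\end{itemize}
Then the primes $p\in\cC$ with $p\nmid\N G(\mm(\fp))$ have positive lower density among all primes.
\end{theorem}

We prove this in Section~\ref{s3}. First we derive the results of the introduction.

\begin{proof}[Proof of Theorems~\textup{\ref{thm:main}} and~\textup{\ref{thm:algebraic}}]
Necessity in Theorem~\ref{thm:main} follows from Lemma~\ref{lem:dep} and $F_p(0)=1$. In Theorem~\ref{thm:algebraic}, suppose that the $\bq_i$ are not separated. Then some element $\bt\in\cR$ of the form $\bq_i$, $\bq_i^a-1$, $\bq_i^a-\bq_j^b$ or $\bq_i^a\bq_j^b-1$, with $a,b>0$ and $i\ne j$, vanishes at infinitely many primes. Its map $\phi$ must then vanish on a conjugacy class. The indicator function of this class defines a non-zero idempotent of $\cR$ that annihilates~$\bt$. Multiplying this idempotent by $T-1$ in the first case, and by the appropriate polynomial of Lemma~\ref{lem:dep} in the others, we obtain a non-trivial relation over~$\cR$.

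Since $\Q\subset\Pab$, it remains to prove sufficiency in Theorem~\ref{thm:algebraic}. Let the $\bq_i$ be separated, and suppose that the $3k$ elements satisfy a non-trivial relation over~$\cR$. Represent the $\bq_i$ and the coefficients of the relation as in Theorem~\ref{thm:Ro} with a common field $L$, abelian if $\cR=\Pab$. Choose $\sigma\in\Gal(L/\Q)$ at which the map $\phi$ of some coefficient does not vanish. Let $K$ be the fixed field of $\sigma$, and let $\cC$ be the Chebotarev set of its conjugacy class.

For large $p\in\cC$ choose $\fP\mid p$ with $\Frob_\fP=\sigma$; then $\fp=\fP\cap K$ has norm~$p$. Each of the represented elements $\bt$ has $\phi(\sigma)\in K$ and $t_p\equiv\phi(\sigma)\bmod\fp$. In particular, the $\bq_i$ give numbers $q_i\in K$. These are separated, because a unit of $\cA$ vanishes at only finitely many primes. The coefficients of the relation give a non-zero polynomial over~$K$. After clearing denominators and multiplying by the conjugates, we arrive at a non-zero polynomial $P$ over $\Z$ that vanishes at the $p$-components of our $3k$ elements for all large $p\in\cC$.

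Consider the exponential polynomial
\[
G(\bx)=\prod_{f_1,\dots,f_k\in\cF}5^{\deg P}\,P\Big(\big(f_i(\alpha^{x_i}),\,2^{x_i},\,x_i\big)_{1\le i\le k}\Big).
\]
The $3k$ functions $\alpha^{x_i},2^{x_i},x_i$ are algebraically independent over $\mathbb R$, since $\log\alpha/\log2$ is irrational. As the $f_i$ are non-constant, each factor is a non-zero real analytic function, and hence so is~$G$. On the other hand, \eqref{eq:Bressoud} and \eqref{eq:Laurent} show that $p\mid\N G(\mm(\fp))$ for all large $p\in\cC$. This contradicts Theorem~\ref{thm:index}. Indeed, if $L$ is abelian, then $\cC$ contains all large primes of a reduced residue class by the Kronecker--Weber theorem, so that (b) holds. Otherwise (a) or (c) holds by assumption.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:linear}}]
We may assume that the coefficients of the combination are non-zero integers. Each argument is uniquely of the form $\pm g^a$, where $a\ge1$ and the rational number $g>1$ is not a perfect power. Let $g_1,\dots,g_k$ be the distinct bases that occur; they are separated. Put $m_i=I_p(g_i)$.

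The index of $g_i^a$ is $a'm_i$ for some $a'\mid a$, and a change of sign multiplies an index by $\frac12$, $1$ or~$2$. By \eqref{eq:Laurent}, the $p$-component of the combination is therefore the reduction of
\[
\big(E_1(m_1)+\dots+E_k(m_k)\big)/\sqrt5.
\]
Here $E_i$ collects the terms with base $g_i$ and belongs to a finite set of exponential polynomials independent of~$p$. We shall find a Chebotarev set $\cC$ satisfying (b) on which $E_1$ can be taken non-constant. This suffices. Indeed, suppose that a non-zero $Q\in\Z[T]$ annihilates the combination, and let $G$ be the product of the functions
\[
5^{\deg Q}Q\big((E_1(x_1)+\dots+E_k(x_k))/\sqrt5\big)
\]
over all choices with $E_1$ non-constant. Then $G$ is not identically zero, while $p\mid\N G(m_1,\dots,m_k)$ for all large $p\in\cC$, contrary to Theorem~\ref{thm:index}.

Write $g=g_1$, $m=m_1$ and $n=\ord_p(g)$. Let $A=2^jA'$, with $A'$ odd, be the least common multiple of the exponents $a$ that occur with~$g$. Let $v_2$ denote the $2$-adic valuation, and suppose that
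\begin{equation}
\label{eq:type}
5A'\mid n\quad\text{and}\quad v_2(n)\in\{j,j+1\}.
\end{equation}
Put $\xi=g^{n/5}\bmod p$ and $\omega=1+\xi+\xi^{-1}$, so that $1+\xi^2+\xi^{-2}=-1/\omega$. Proposition~\ref{pr:cong} gives, in $\Fp$,
\[
F_p(g^a)=\omega^{am},\qquad
F_p(-g^a)=\begin{cases}
\omega^{am}&\text{if}\; v_2(n/a)\ge2,\\
(-1/\omega)^{2am}&\text{if}\; v_2(n/a)=1,\\
(-1/\omega)^{am/2}&\text{if}\; v_2(n/a)=0.
\end{cases}
\]
In the three cases, $-g^a$ has order $n/a$, $n/(2a)$, $2n/a$, and the corresponding fifth root of unity is $\xi$, $\xi^3$, $\xi^2$. Thus each value has the form $\pm\omega^{\mu m}$ with $\mu\in\{a,-2a,-a/2\}$.

The negative numbers $\mu$ that occur are distinct, because $v_2(2a)=v_2(n)$ in the second case and $v_2(a/2)=v_2(n)-1$ in the third. A positive $\mu=a$ can occur twice only if $v_2(n/a)\ge2$. Hence a term with $v_2(a)=j$ shares its $\mu$ with no other term. Since $\omega\equiv\alpha$ or $-1/\alpha$, the resulting $E_1$ is non-constant.

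It remains to secure \eqref{eq:type}. Let $B$ be the product of the odd primes dividing $5A$ or the numerator or denominator of~$g$. Consider the residue class
\[
p\equiv1\bmod 5A'B^2,\qquad
p\equiv\begin{cases}3\bmod4&\text{if}\;j=0,\\ 1+2^{j+2}\bmod2^{j+3}&\text{if}\;j\ge1.\end{cases}
\]
Let $\cC$ consist of the primes in this class modulo which $g$ is not an $\ell^2$-th power for any prime $\ell\mid B$ and, if $j\ge1$, not an eighth power. For $p\in\cC$ we have $5A'\mid n$. If $j=0$, then $v_2(n)\le1$. If $j\ge1$, then $g$ is a square modulo $p$ by quadratic reciprocity, so that $v_2(m)\in\{1,2\}$, while $v_2(p-1)=j+2$. In both cases \eqref{eq:type} holds.

Finally, the real fields $\Q(g^{1/\ell})$, for $\ell$ an odd prime, and $\Q(g^{1/4})$ are not Galois over~$\Q$. So $g$ is neither an $\ell$-th nor a fourth power in any cyclotomic field. Over the cyclotomic field attached to the modulus of our class, $g^{1/\ell^2}$ therefore has degree $\ell^2$ for $\ell\mid B$, and $g^{1/8}$ has degree at least $4$ when $j\ge1$. By the Chebotarev theorem, the relative density of $\cC$ is at least
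\[
1-\frac14-\sum_{\ell\mid B}\frac1{\ell^2}>\frac34-\Big(\frac{\pi^2}8-1\Big)>\frac12.
\qedhere
\]
\end{proof}

%==================================================

\section{Exponential polynomials at residual indices}
\label{s3}

Let us first recall how a single base is handled in \cite{LZ25,MS26}. For almost all $p\le X$ the index $m$ is somewhat smaller than $\sqrt X$, as in the work of Erd\H os and Murty \cite{EM99}. The non-zero integers $\N G(m)$ in this range have only $o(\pi(X))$ prime factors in total. The finitely many zeros of $G$ are avoided by imposing a power residue condition that makes $m$ large.

With several bases there are too many vectors $\mm$ for this count, and $G$ may have infinitely many integer zeros. Under the GRH one can prescribe the indices by the methods of Hooley and Lenstra \cite{Ho67,Le77}; see \cite{Ja19} for conditional results on the orders of pairwise independent bases. Without it, we use primes for which $p-1$ has a very large prime factor, a device familiar from \cite{GM84,HB86}. Goldfeld's argument \cite{Go69} shows that these make up at least half of every progression, but it does not let us add arbitrary power residue conditions. We therefore construct a progression in which \emph{most} of these primes avoid the zeros of~$G$.

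Fix $K$, $q_1,\dots,q_k$ and $G$ as in Theorem~\ref{thm:index}; implied constants may depend on them. The letter $\ell$ denotes a prime, $\zeta_n$ a primitive $n$-th root of unity, and $\tau$ the divisor function. The letter $\fp$ denotes any prime ideal of $K$ of prime norm $p$ at which the $q_i$ are units. For large $X$ put
\[
Y=\sqrt X\exp\big(-\sqrt{\log X}\big).
\]
We call $\fp$ \emph{tame} if $p\le X$ and $\lcm(m_1,\dots,m_k)\le Y$. A prime $p\le X$ is \emph{wild} if some $\fp$ above it is not tame.

\begin{lemma}
\label{lem:Kummer}
There is $y_0$ with the following property. If $n$ has no prime factor up to $y_0$, then $[K(\zeta_n):K]=\varphi(n)$. Moreover, for $\ell\mid n$ and $i\ne j$, the fields $K(\zeta_n,q_i^{1/\ell})$ and $K(\zeta_n,q_i^{1/\ell},q_j^{1/\ell})$ have degrees $\ell$ and $\ell^2$ over $K(\zeta_n)$.
\end{lemma}

\begin{proof}
The first claim holds once $n$ is coprime to the discriminant of~$K$. The $q_i$ lie in a finitely generated group of $S$-units, and this group contains every root in $K$ of any of its elements. Modulo torsion, the $q_i$ are non-zero and pairwise linearly independent lattice vectors. They remain so modulo every large~$\ell$. Hence $u=q_i$, and $u=q_i^aq_j^b$ with $(a,b)\not\equiv(0,0)\bmod\ell$, are not $\ell$-th powers in $K$, and $T^\ell-u$ is irreducible over~$K$. A root of it in the abelian extension $K(\zeta_n)$ would generate a Galois extension of $K$ of degree $\ell$. That extension would contain $\zeta_\ell$, of degree $\ell-1$, which is impossible for $\ell>2$. Kummer theory now gives the degrees.
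\end{proof}

\begin{lemma}
\label{lem:wild}
A fixed reduced residue class modulo $N$ contains at most $(\frac12+o(1))\pi(X)/\varphi(N)$ wild primes. If $k=1$, or if the GRH holds, there are only $o(\pi(X))$ wild primes.
\end{lemma}

\begin{proof}
Write $q_i=u/v$ with integers $u,v$ of~$K$. The norm of $u^n-v^n$ is non-zero and has $O(n)$ prime factors. So there are only $O(Y^2)=o(\pi(X))$ primes $\fp$ modulo which some $q_i$ has order at most~$Y$. We discard the primes $p$ below them. For the remaining $p\le X$,
\begin{equation}
\label{eq:small}
m_i<X/Y\quad\text{for all}\;i.
\end{equation}
The Brun--Titchmarsh inequality $\pi(X;b,1)\ll X/(\varphi(b)\log(X/b))$, valid for $b<X$, gives
\begin{equation}
\label{eq:middle}
\sum_{Y<\ell\le X/Y}\pi(X;\ell,1)\log\ell\ll\frac X{\log X}\sum_{Y<\ell\le X/Y}\frac{\log\ell}\ell\ll\frac X{\sqrt{\log X}}.
\end{equation}

For the first assertion we follow \cite{Go69}. Sum the identity
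\[
\log(p-1)=\sum_{\ell^j\mid p-1,\ j\ge1}\log\ell
\]
over the primes $p\le X$ of the class. The total is $(1+o(1))X/\varphi(N)$. The terms with $j\ge2$ contribute $o(X)$: use the Brun--Titchmarsh inequality for $\ell^j\le\sqrt X$ and the bound $X/\ell^j$ beyond. The terms with $j=1$ and $\ell\mid N$ also contribute $o(X)$. The Bombieri--Vinogradov theorem \cite[Chapter~17]{IK04} implies
\[
\sum_{b\le NY}\max_{(a,b)=1}\bigg|\pi(X;b,a)-\frac{\li X}{\varphi(b)}\bigg|\ll_N\frac X{(\log X)^2}.
\]
Hence the terms with $j=1$, $\ell\nmid N$ and $\ell\le Y$ contribute
\[
\frac{\li X}{\varphi(N)}\sum_{\ell\le Y,\ \ell\nmid N}\frac{\log\ell}{\ell-1}+o(X)=\Big(\frac12+o(1)\Big)\frac X{\varphi(N)}.
\]
By \eqref{eq:middle}, the other half comes from $\ell>X/Y$, and each $p$ supplies at most $\log X$ of it. So for at least $(\frac12+o(1))\pi(X)/\varphi(N)$ primes of the class, $p-1$ has a prime factor $\ell>X/Y$. For these primes, \eqref{eq:small} shows that every $m_i$ divides $(p-1)/\ell<Y$. Thus they are not wild.

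Let $k=1$. If $p$ is wild, then $p-1$ has the divisor $m_1\in(Y,X/Y]$. By Ford \cite[Theorem~1\,(v) and Theorem~6]{Fo08}, for large $X$, $100\le y\le\sqrt X$ and $2y\le y^{1+u}\le y^2$, the number of $p\le X$ such that $p-1$ has a divisor in $(y,y^{1+u}]$ is $O(u^\delta\pi(X))$, where $\delta=0.086\dots$. In our case $u\ll1/\sqrt{\log X}$, so this number is $o(\pi(X))$.

Under the GRH we argue as Hooley \cite{Ho67}. The number of primes of $K$ of norm at most $X$ that split completely in a Galois extension $K'/K$ is then
\[
\frac{\li X}{[K':K]}+O\bigg(\sqrt X\Big(\frac{\log|\disc K'|}{[K':K]}+\log X\Big)\bigg);
\]
see \cite[Th\'eor\`eme~4]{Se81}. If $\ell\mid m_i$, then $\fp$ splits completely in $K'=K(\zeta_\ell,q_i^{1/\ell})$. This extension is unramified outside $\ell$ and a fixed finite set, so $\log|\disc K'|\ll[K':K]\log\ell$ by \cite[Section~1]{Se81}. Fix $w>y_0$. By Lemma~\ref{lem:Kummer}, the number of $\fp$ for which some $m_i$ has a prime factor in $(w,Y]$ is
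\[
\ll\pi(X)/w+Y\sqrt X\log X=\pi(X)/w+o(\pi(X)).
\]
By \eqref{eq:small} and \eqref{eq:middle}, larger prime factors occur for only $o(\pi(X))$ primes. For any other wild prime, $p-1$ has a divisor $s>Y$ composed of primes up to~$w$. There are at most
\[
X\sum_s\frac1s\le\frac X{\sqrt Y}\prod_{\ell\le w}(1-\ell^{-1/2})^{-1}=o(\pi(X))
\]
such primes. Letting $w\to\infty$ completes the proof.
\end{proof}

We turn to the zeros of $G$. In the notation of \eqref{eq:G}, put $Z=\sum_j(1+\deg Q_j)$. On a line, $G$ takes the form $\sum_jR_j(t)e^{\lambda_jt}$ with real $\lambda_j$ and real polynomials $R_j$ of degree at most $\deg Q_j$. By the usual induction with Rolle's theorem, such a function either vanishes identically or has at most $Z$ real zeros.

Now let $H$ be obtained from $G$ by substituting for the $x_i$ real polynomials of degree at most one in each of some new variables. Then $H$ has the following property.
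\begin{itemize}
\item[$(*)$] If some variables are fixed and $H$ is not identically zero in the others, then at most $Z$ values of any one further variable make it identically zero.
\end{itemize}
To see this, take a point at which $H\ne0$ and move only the variable in question. Our first use of $(*)$ is a variant of the Schwartz--Zippel lemma \cite{Sc80}.

\begin{lemma}
\label{lem:SZ}
Let $\xi_1,\dots,\xi_k$ be independent discrete real random variables, each taking any given value with probability at most~$\rho$. Then $G(\xi_1,\dots,\xi_k)=0$ with probability at most $kZ\rho$.
\end{lemma}

\begin{proof}
Substitute $\xi_1,\xi_2,\dots$ one after another. If the final value is zero, there is a first step at which the function becomes identically zero. By $(*)$, this happens at a given step with probability at most $Z\rho$.
\end{proof}

The second use shows that a zero of $G$ forces a divisor from a sparse set.

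\begin{lemma}
\label{lem:sparse}
Let $\be\in\Z_{>0}^k$ satisfy $G(\be)\ne0$. There is a set $\cB(\be)$ of integers greater than $1$, with $\sum_{b\in\cB(\be)}1/\varphi(b)<\infty$, that has the following property. Whenever $G(e_1r_1,\dots,e_kr_k)=0$ for positive integers $r_i$, the number $\lcm(r_1,\dots,r_k)$ has a divisor in $\cB(\be)$.
\end{lemma}

\begin{proof}
For a family $V$ of non-empty subsets of $\{1,\dots,k\}$, put
\[
H_V\big((t_S)_{S\in V}\big)=G\bigg(e_1\prod_{S\in V,\ 1\in S}t_S,\ \dots,\ e_k\prod_{S\in V,\ k\in S}t_S\bigg).
\]
This function has property $(*)$, and $H_V(1,\dots,1)=G(\be)\ne0$. Let $U\subset V$. Call a tuple $(z_S)_{S\in U}$ of integers $z_S\ge2$ \emph{minimal} if the substitution $t_S=z_S$ for $S\in U$ makes $H_V$ identically zero, while no proper subtuple does so. In this case $U$ is non-empty. Let $\cB(\be)$ be the set of products $b=\prod_{S\in U}z_S$ of minimal tuples, for all $U$ and~$V$.

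To prove convergence, fix $V$, $U$ and the place $S_0\in U$ of a largest entry. Let $u$ be the product of the other entries. By minimality and $(*)$, these entries leave at most $Z$ possibilities for $z_{S_0}$. As $|U|<2^k$, we have $b\ge u^{1+2^{-k}}$, and hence $\varphi(b)\gg u^{1+2^{-k-1}}$. The sum of $1/\varphi(b)$ over these tuples is therefore
\[
\ll Z\bigg(\sum_{z\ge1}z^{-1-2^{-k-1}}\bigg)^{|U|-1}<\infty.
\]

Finally, let $r_1,\dots,r_k$ be as in the statement. For a non-empty $S$, let $z_S$ be the product of the primes $\ell$ over all pairs $(\ell,j)$ with $j\ge1$ and $\{i:\ell^j\mid r_i\}=S$. Then
\[
r_i=\prod_{S\ni i}z_S\quad\text{and}\quad\lcm(r_1,\dots,r_k)=\prod_Sz_S.
\]
With $V=\{S:z_S>1\}$, the tuple $(z_S)_{S\in V}$ is a zero of $H_V$. It contains a minimal subtuple, whose product is the required divisor.
\end{proof}

We can now construct the progression. Among all primes, $\ell$ divides $m_i$ with probability about $1/\ell^2$. Among the primes $p\equiv1\bmod\ell$ the probability is $1/\ell$, and the divergence of $\sum1/\ell$ lets us spread out the indices.

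\begin{prop}
\label{pr:key}
For every $\varepsilon>0$ and every positive integer $N$ there is a positive integer $\Delta$, coprime to $N$, such that for all large $X$
\[
\#\big\{\fp\ \text{tame}: p\equiv1\bmod\Delta,\ p\mid\N G(\mm(\fp))\big\}\le\varepsilon\,\frac{\pi(X)}{\varphi(\Delta)}.
\]
\end{prop}

\begin{proof}
It suffices to prove the bound with $O(\varepsilon)$ in place of $\varepsilon$, the constant being independent of~$\varepsilon$. We choose the parameters in the following order; none of them depends on~$X$.

Take an integer $y\ge\max\{y_0,N,1/\varepsilon\}$, and then an integer $h$ with $\sum_{\ell\le y}\ell^{-h}\le\varepsilon$. Put $W=\prod_{\ell\le y}\ell^h$. Next take $y'>y$ so large that
\[
\rho=\prod_{y<\ell\le y'}\Big(1-\frac1\ell\Big)\le\frac{\varepsilon}{\tau(W)^k},
\qquad\text{and put}\quad\Delta=\prod_{y<\ell\le y'}\ell.
\]
Let $\cB$ be the union of the sets $\cB(\be)$ over the finitely many $\be$ with $G(\be)\ne0$ and all $e_i\mid W\Delta$. Finally, take $M$ such that
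\begin{equation}
\label{eq:tail}
\sum_{b\in\cB,\ b>M}\frac1{\varphi(b)}\le\frac\varepsilon{\varphi(\Delta)}.
\end{equation}

By Lemma~\ref{lem:Kummer}, there are $(1+o(1))\pi(X)/\varphi(\Delta)$ primes $\fp$ with $p\le X$ and $p\equiv1\bmod\Delta$. All densities below are relative to this set. For such a $\fp$ write
\[
w_i=\gcd(m_i,W),\quad d_i=\gcd(m_i,\Delta),\quad e_i=w_id_i,\quad r_i=m_i/e_i.
\]
Each prime counted in the proposition falls under one of four cases.

\smallskip
\noindent
\textbf{Case 1}: some $r_i$ has a prime factor $\ell\le M$.
If $\ell\le y$, then $\ell^{h+1}\Delta\mid p-1$, which happens with density $O(\ell^{-h})$. If $\ell>y$, then $\ell\Delta\mid p-1$, whether or not $\ell$ divides $\Delta$, and $q_i$ is an $\ell$-th power modulo~$\fp$. So $\fp$ splits completely in $K(\zeta_{\ell\Delta},q_i^{1/\ell})$, whose degree over $K$ is $\ell\varphi(\ell\Delta)\ge\ell(\ell-1)\varphi(\Delta)$. Only finitely many fields are involved. By the Chebotarev theorem, the upper density of this case is
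\[
\ll\sum_{\ell\le y}\ell^{-h}+\sum_{\ell>y}\frac1{\ell(\ell-1)}\ll\varepsilon.
\]

\smallskip
\noindent
\textbf{Case 2}: $G(\be)=0$.
For $\ell\mid\Delta$ let $J_\ell=\{i:\ell\mid m_i\}$. This is the set of $i$ for which $q_i$ is an $\ell$-th power modulo~$\fp$. Each of our $\fp$ lies below exactly $\varphi(\Delta)$ primes of $K(\zeta_\Delta)$, and all but finitely many primes of degree one of that field arise in this way. The fields
\[
K(\zeta_\Delta,q_1^{1/\ell},\dots,q_k^{1/\ell}),\quad\text{where}\;\ell\mid\Delta,
\]
are abelian over $K(\zeta_\Delta)$ and have pairwise coprime degrees. By the Chebotarev theorem over $K(\zeta_\Delta)$ and Lemma~\ref{lem:Kummer}, the sets $J_\ell$ have a limiting joint distribution in which they are independent and
\[
\Pr(i\in J_\ell)=\frac1\ell,\qquad\Pr(i,j\in J_\ell)=\frac1{\ell^2}\quad\text{for}\;i\ne j.
\]
It follows that $\Pr(|J_\ell|\ge2)=O(\ell^{-2})$ and $\Pr(J_\ell=\{i\})=1/\ell+O(\ell^{-2})$.

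The same two estimates hold in a second model, in which \emph{all} the events $i\in J_\ell$ are independent, with probabilities $1/\ell$. Both distributions are products over $\ell$, so their total variation distance is $O(\sum_{\ell>y}\ell^{-2})=O(\varepsilon)$. In the second model $d_1,\dots,d_k$ are independent, and each takes any given value with probability at most~$\rho$. By Lemma~\ref{lem:SZ}, the event
\[
G(w_1'd_1,\dots,w_k'd_k)=0\quad\text{for some divisors}\;w_1',\dots,w_k'\;\text{of}\;W
\]
has probability at most $\tau(W)^kkZ\rho\ll\varepsilon$ in that model. It therefore has probability $O(\varepsilon)$ in the true distribution as well. This event contains Case~2.

\smallskip
\noindent
\textbf{Case 3}: $G(\mm)=0$, and neither of the previous cases holds.
By Lemma~\ref{lem:sparse}, some $b\in\cB$ divides $\lcm(r_1,\dots,r_k)$, and hence divides $p-1$. We have $b>M$, since $b>1$ and Case~1 is excluded. We also have $b\le Y\le\sqrt X$, since $\fp$ is tame. By the Brun--Titchmarsh inequality and \eqref{eq:tail}, the number of such $\fp$ is
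\[
\ll\pi(X)\sum_{b\in\cB,\ b>M}\frac1{\varphi(b)}\le\varepsilon\,\frac{\pi(X)}{\varphi(\Delta)}.
\]

\smallskip
\noindent
\textbf{Case 4}: $G(\mm)\ne0$.
Here we count prime factors as in \cite{LZ25,MS26}. For each $s\le Y$ there are at most $\tau(s)^k$ vectors $\mm$ with least common multiple~$s$. For each of them, $\N G(\mm)$ is a non-zero integer of size at most $e^{O(s)}$, and so it has $O(s)$ prime factors. The number of tame $\fp$ with $p\mid\N G(\mm)$ in this case is thus
\[
\ll\sum_{s\le Y}s\,\tau(s)^k\ll Y^2(\log X)^{2^k}=o(\pi(X)).
\]

Adding the four estimates proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:index}}]
Under (b), let $a\bmod N$ be the given class and put $\eta=\frac12$. Under (a) or (c), put $a=N=1$ and $\eta=0$. In each case the relative density $\gamma$ of $\cC$ in the class exceeds~$\eta$. Let $L$ be a field defining~$\cC$. Apply Proposition~\ref{pr:key} with $\varepsilon=(\gamma-\eta)/(2\varphi(N))$ to obtain $\Delta$ coprime to $N\disc L$.

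The fields $\Q(\zeta_\Delta)$ and $L(\zeta_N)$ are linearly disjoint. Hence the number of primes $p\le X$ in $\cC$ with $p\equiv a\bmod N$ and $p\equiv1\bmod\Delta$ is $(\gamma+o(1))\pi(X)/\varphi(N\Delta)$. By Lemma~\ref{lem:wild}, at most $(\eta+o(1))\pi(X)/\varphi(N\Delta)$ of them are wild. After removing these and the primes counted in Proposition~\ref{pr:key}, we are left with at least
\[
\Big(\frac{\gamma-\eta}2+o(1)\Big)\frac{\pi(X)}{\varphi(N\Delta)}
\]
primes $p\in\cC$ for which $p\nmid\N G(\mm(\fp))$.
\end{proof}

%==================================================

\section{Concluding remarks}
\label{s4}

The proof gives more than non-vanishing in~$\cA$. Let $q_1,\dots,q_k\in\Q$ be separated and let $P$ be a non-zero polynomial over~$\Z$. Then in every reduced residue class the primes with
\[
P\big(F_p(q_1),\dots,F_p(q_k)\big)\not\equiv0\bmod p
\]
have positive lower density. Also, since $\ord_p(q)I_p(q)\equiv-1\bmod p$, the elements $(\ord_p(q_i)\bmod p)_p$ are algebraically independent.

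In Theorem~\ref{thm:algebraic} one cannot enlarge the ring of coefficients to the full integral closure of $\Q$ in $\cA$, which contains all idempotents. By Heath-Brown's theorem \cite{HB86}, some $q\in\{2,3,5\}$ is a primitive root modulo infinitely many primes. At these primes Proposition~\ref{pr:cong} makes $F_p(q)$ a root of $T(T-1)(T^2-T-1)$. Multiplying this polynomial by the corresponding idempotent gives a non-trivial relation.

We have not found a proof avoiding the GRH for the case $\cR=\PA$, $k\ge2$ of Theorem~\ref{thm:algebraic}. The hypothesis is used only in Lemma~\ref{lem:wild}, to exclude that a non-abelian Chebotarev set consists almost entirely of wild primes. It would be enough to know that each index $m_i$ is at most $p^{1/(3k)}$ for almost all~$\fp$.

%==================================================

\end{document}
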